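\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\met}{\mathfrak{d}}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[H\"older regularity of Lyapunov exponents]{A short proof of H\"older regularity for the Lyapunov exponents of analytic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schlag proved that the Lyapunov exponents of an analytic $GL(d,K)$ cocycle over a Diophantine rotation depend in a H\"older fashion on parameters wherever they are distinct. We give a short, self-contained proof which uses no Avalanche Principle, no multi-scale analysis, and no Riesz representation of subharmonic functions. The main observation is that the second differences of the sequence $\int\log\|A^{(n)}_x\|\,dx$ are controlled by the mean ratio of the two largest singular values of $A^{(n)}_x$. The required large deviation estimate is obtained by counting the zeros of one matrix coefficient near a point where the norm is largest. The argument needs only one gap at a time, allows any polynomial Diophantine condition, and determines the finite-scale exponents up to an exponentially small error.
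\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\theta$ be an ergodic transformation of a probability space $(\Omega,m)$, let $K=\R$ or $K=\C$, and let $A:\Omega\to GL(d,K)$ be measurable, with $A$ and $A^{-1}$ bounded. The iterates of the cocycle $(x,v)\mapsto(\theta x,A(x)v)$ are described by the products
\[
A^{(n)}_x:=A(\theta^n x)\cdots A(\theta x),\qquad A^{(0)}_x:=I.
\]
Write $\s_1(Y)\ge\dots\ge\s_d(Y)$ for the singular values of a matrix $Y$, so that its exterior powers have operator norms $\|\La^pY\|=\s_1(Y)\cdots\s_p(Y)$. The finite-scale exponents and the {\em Lyapunov exponents} are
\[
\la_{j,n}:=\frac1n\int\log\s_j(A^{(n)}_x)\,m(dx),\qquad \la_j:=\lim_{n\to\infty}\la_{j,n}.
\]
The limits exist because $\int\log\|\La^pA^{(n)}_x\|\,m(dx)$ is subadditive in $n$. By the theorem of Oseledec \cite{O,Rag,Rue}, the numbers $\la_1\ge\dots\ge\la_d$ are also the almost sure growth rates of vectors, but we shall only need the definition.

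The sums $\la_1+\dots+\la_p$ are upper semicontinuous in $A$, and in general they are not continuous. Quantitative continuity for analytic cocycles over Diophantine shifts originates in the work of Goldstein and Schlag \cite{GS}. The books \cite{Bou,DK2} give accounts of this theory.

\section{Statement of the main result}\label{sec:main}

Let the base be the shift $x\mapsto x+\om$ on $\tor=\R/\Z$, where for some $\gamma>0$ and $\tau\ge1$
\begin{equation}\label{Dio}
\|k\om\|:=\operatorname{dist}(k\om,\Z)\ge\gamma|k|^{-\tau}\qquad\forall\;k\in\Z\setminus\{0\}.
\end{equation}
Let $(\calE,\met)$ be a compact metric space.

\begin{thm}\label{thm:main}
Let $A:\tor\times\calE\to GL(d,K)$ be continuous, analytic in $x$ uniformly in $E$, and H\"older in $E$ uniformly in $x$.
\begin{enumerate}
\item[(i)] If the exponents are distinct at $E_0\in\calE$, then on some ball around $E_0$ they are distinct and H\"older continuous.
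\item[(ii)] If $\la_j(E)-\la_{j+1}(E)>\kappa>0$ for all $E\in\calE$ and $1\le j<d$, then every $\la_j$ is H\"older continuous on $\calE$.
\end{enumerate}
\end{thm}

This is the main theorem of Schlag \cite{S}. There it is assumed that $\|k\om\|\ge c\,k^{-1}(\log k)^{-a}$ for $k\ge2$, which implies \eqref{Dio} with $\tau=2$.

In explicit terms, the hypotheses provide $h,H>0$, $M\ge1$ and $0<\beta\le1$ such that each $A(\cdot,E)$ extends holomorphically to a neighborhood of the strip $|\im z|\le h$, and
\begin{gather}
\|A(z,E)\|\le e^M,\qquad \|A(x,E)^{-1}\|\le e^M,\label{bounds}\\
\|A(x,E)-A(x,E')\|\le H\,\met(E,E')^\beta\label{hol}
\end{gather}
for all $|\im z|\le h$, $x\in\tor$ and $E,E'\in\calE$. These properties pass to $\La^pA$, with $pM$ in place of $M$ and a larger $H$. We regard real matrices as complex ones, which does not change their singular values.

The proof in \cite{S} follows the scheme of \cite{GS}, which has three parts. A large deviation theorem, of the type introduced by Bourgain and Goldstein \cite{BG}, is deduced from the theory of averages of shifts of subharmonic functions. The Avalanche Principle expresses the norm of a long product through the norms of its factors and of adjacent pairs. An induction over scales $n\to e^{cn}$ then verifies the hypotheses of that principle at every scale, uniformly in $E$. Duarte and Klein \cite{DK1,DK2} extended this scheme to arbitrary gap patterns, and You and Zhang \cite{YZ} and Han and Zhang \cite{HZ} extended it, for Schr\"odinger cocycles, to frequencies well beyond \eqref{Dio}. Two other methods avoid the Avalanche Principle. Avila, Jitomirskaya and Sadel \cite{AJS} use cone fields at complex phases to prove continuity for all irrational $\om$, without a modulus. For Schr\"odinger operators one can obtain H\"older regularity from resolvent bounds and the Thouless formula, see Han and Schlag \cite{HS}; this requires an underlying self-adjoint operator.

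We work instead with the increments
\begin{equation}\label{Dn}
D_n(E):=a_{n+1}(E)-a_n(E),\qquad a_n(E):=\int_\tor\log\|A^{(n)}_x(E)\|\,dx.
\end{equation}
They satisfy $|D_n|\le M$, and their Ces\`aro means $a_n/n$ tend to $\la_1$. We show that if $\la_1>\la_2$, then $D_n$ itself converges exponentially fast. There are two ingredients.
\begin{itemize}
\item An inequality for {\em three} invertible matrices, which gives
\[
|D_{n+1}-D_n|\le C\int_\tor\frac{\s_2}{\s_1}(A^{(n)}_x)\,dx
\]
unconditionally. Since no non-cancellation hypothesis has to be checked, the induction over scales is replaced by the summation of a geometric series.
\item A lower bound on $\|A^{(n)}_x\|$ in terms of its {\em maximum} over $x$, valid off an exponentially small set. Its proof uses only the three lines theorem, Harnack's inequality, equidistribution and the pigeonhole principle.
\end{itemize}

To our knowledge this proof is new, but it has clear antecedents. The expression in Lemma~\ref{lem:three} is the one which appears in the Avalanche Principle of \cite{GS} for three factors. Adding one factor at a time, at a cost of $\s_2/\s_1$, is the device by which Raghunathan \cite{Rag} and Ruelle \cite{Rue} prove convergence of the singular subspaces. The use of almost invariance under the shift comes from \cite{BG,GS}, and the final passage from a rate of convergence to a H\"older bound is as in \cite{GS,S}. The principle that an analytic function cannot lie far below its maximum along a well-distributed orbit goes back to Jitomirskaya's interpolation argument \cite{J}, and a subharmonic version appears in \cite[Section~2]{AJS}.

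Sections~\ref{sec:three} and~\ref{sec:LDT} contain the two ingredients, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. The remaining sections are not needed for that proof. They recover the convergence rates of \cite{S} (Section~\ref{sec:rates}) and the weaker modulus of continuity on higher-dimensional tori (Section~\ref{sec:tori}).

\section{Products of three matrices}\label{sec:three}

If $P=uv^*$ with unit vectors $u,v$, then for any matrices $X,Z$
\begin{equation}\label{rank1}
\|XPZ\|=|Xu|\,|Z^*v|=\|XP\|\,\|PZ\|.
\end{equation}
The following lemma is a stable form of this identity. We write $\chi(X):=\|X\|\,\|X^{-1}\|\ge1$, and we use the elementary bound
\begin{equation}\label{log}
|\log s-\log t|\le\frac{|s-t|}{\min(s,t)},\qquad s,t>0.
\end{equation}

\begin{lem}\label{lem:three}
For all $X,Y,Z\in GL(d,\C)$, $d\ge2$,
\[
\Big|\log\|XYZ\|-\log\|XY\|-\log\|YZ\|+\log\|Y\|\Big|\le3\chi(X)\chi(Z)\,\frac{\s_2(Y)}{\s_1(Y)}.
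\]
\end{lem}

\begin{proof}
By homogeneity we may assume $\|Y\|=1$. The singular value decomposition gives $P=uv^*$ as above with $\|Y-P\|=\s_2(Y)$. The numbers $\|XYZ\|$ and $\|XPZ\|$ are both at least $\|X^{-1}\|^{-1}\|Z^{-1}\|^{-1}$, and they differ by at most $\|X\|\,\|Z\|\,\s_2(Y)$. By \eqref{log},
\[
\big|\log\|XYZ\|-\log\|XPZ\|\big|\le\chi(X)\chi(Z)\,\s_2(Y).
\]
The same holds with $X$ or $Z$ replaced by $I$. These three estimates and \eqref{rank1} prove the lemma.
\end{proof}

Take $X=A(x+(n+2)\om)$, $Y=A^{(n)}_{x+\om}$ and $Z=A(x+\om)$. Then
\[
XYZ=A^{(n+2)}_x,\qquad XY=A^{(n+1)}_{x+\om},\qquad YZ=A^{(n+1)}_x.
\]
Integrating in $x$ and using \eqref{bounds}, we obtain for all $n\ge0$ and $E\in\calE$
\begin{equation}\label{second}
|D_{n+1}(E)-D_n(E)|\le3e^{4M}\int_\tor\frac{\s_2}{\s_1}\big(A^{(n)}_x(E)\big)\,dx.
\end{equation}

\section{The large deviation estimate}\label{sec:LDT}

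We begin with a classical minimum modulus estimate, cf.~\cite{Lev}, and include its proof.

\begin{lem}\label{lem:zeros}
Let $f$ be holomorphic near the disk $|w|\le8$, with $f(0)=1$ and $|f|\le e^B$ on that disk. Let $\zeta_1,\dots,\zeta_N$ be its zeros in $|w|<2$, counted with multiplicity. Then $N\le B$, and
\[
|f(w)|\ge e^{-5B}\prod_{i=1}^N|w-\zeta_i|\qquad\forall\;|w|\le1.
\]
\end{lem}

\begin{proof}
Put $g(w):=f(w)/\prod_i(w-\zeta_i)$. Then $|g(0)|\ge2^{-N}$, while $|g|\le6^{-N}e^B$ on $|w|\le8$ by the maximum principle. Hence $3^N\le e^B$, and $N\le B$. The function $B-\log|g|$ is harmonic and nonnegative on $|w|<2$, and it is at most $2B$ at the origin. By Harnack's inequality it is at most $6B$ on $|w|\le1$.
\end{proof}

Set $S_n(E):=\max_{x\in\tor}\|A^{(n)}_x(E)\|$ and $c_0:=h/(600M^2)$.

\begin{lem}\label{lem:LDT}
For each $0<\de\le1$ there is $n_0=n_0(\de,M,h,\gamma,\tau)$ such that
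\[
\big|\big\{x\in\tor\;:\;\|A^{(n)}_x(E)\|<e^{-\de n}S_n(E)\big\}\big|\le e^{-c_0\de^2n}
\]
for all $n\ge n_0$ and $E\in\calE$.
\end{lem}

\begin{proof}
We drop $E$, take $n$ large in terms of $\de,M,h,\gamma,\tau$, and put
\begin{equation}\label{param}
r:=n^{-\frac1{\tau+2}},\qquad B:=\frac{16Mnr}{h},\qquad \ell:=\Big\lceil\frac{\de n}{8M}\Big\rceil.
\end{equation}
Note that $B\log n=o(n)$ and $\ell\le n$. The identity
\[
A^{(n)}_{x+\om}=A(x+(n+1)\om)\,A^{(n)}_x\,A(x+\om)^{-1}
\]
shows that one shift increases the norm by a factor of at most $e^{2M}$. Therefore
\begin{equation}\label{inv}
\|A^{(n)}_x\|\ge e^{-\de n/4}\,\|A^{(n)}_{x+j\om}\|\qquad\forall\;x\in\tor,\ 0\le j<\ell.
\end{equation}
It thus suffices to find, for most $x$, a single $j<\ell$ for which $\|A^{(n)}_{x+j\om}\|$ is large. We look for $x+j\om$ near a point $x_0$ where the maximum $S_n$ is attained.

\smallskip
{\em Step 1: there are few zeros near $x_0$.} Choose unit vectors $u,v$ with $v^*A^{(n)}_{x_0}u=S_n$, and let $F(z):=S_n^{-1}v^*A^{(n)}_zu$. Then $|F|\le1$ on $\R$. Since $S_n\ge e^{-Mn}$, we also have $|F|\le e^{2Mn}$ on $|\im z|\le h$. The three lines theorem gives $|F(z)|\le\exp(2Mn|\im z|/h)$ on this strip. Hence Lemma~\ref{lem:zeros} applies to
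\[
f(w):=F(x_0+rw),
\]
with $B$ as in \eqref{param}. Let $\zeta_1,\dots,\zeta_N$, $N\le B$, be the zeros in that lemma.

\smallskip
{\em Step 2: every orbit comes near $x_0$ many times.} Fix $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\int\varphi=1$, and let $\psi$ be the periodization of $\varphi((\cdot-x_0)/r)$. Expand $\psi$ in its Fourier series, sum the geometric series in $j$, and use \eqref{Dio} and the rapid decay of $\hat\varphi$. For every $x$ this gives
\begin{equation}\label{equi}
\Big|\sum_{j=0}^{\ell-1}\psi(x+j\om)-\ell r\Big|\le\sum_{k\ne0}\frac{r|\hat\varphi(rk)|}{2\|k\om\|}\le Cr^{-\tau}=Cnr^2\le\frac{\ell r}2.
\end{equation}
So there are at least $\ell r/2$ indices $0\le j<\ell$ for which
\[
x+j\om=x_0+rw_j\pmod1,\qquad w_j\in[-1,1].
\]

\smallskip
{\em Step 3: one of these visits is close to only boundedly many zeros.} By \eqref{Dio} the points $w_j$ are at least $\gamma n^{-\tau}/r\ge2n^{-\tau}$ apart. The open disks of radius $n^{-\tau}$ around them are therefore disjoint. Since
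\[
\frac{N}{\ell r/2}\le\frac{256M^2}{h\de}=:Q,
\]
there is an index $j=j(x)$ whose disk contains at most $Q$ of the $\zeta_i$.

Put $\rho:=e^{-\de n/(2Q)}$. Let $\B\subset\tor$ be the $\rho$-neighborhood of the points $x_0+r\re\zeta_i-k\om$, where $1\le i\le N$ and $0\le k<\ell$. Then
\[
|\B|\le2N\ell\rho\le2n^2\exp\Big(-\frac{h\de^2n}{512M^2}\Big)\le e^{-c_0\de^2n}.
\]
Let $x\notin\B$ and $j=j(x)$. Every distance $|w_j-\zeta_i|$ is at least $\rho$, and all but at most $Q$ of them are at least $n^{-\tau}$. By Lemma~\ref{lem:zeros},
\[
S_n^{-1}\|A^{(n)}_{x+j\om}\|\ge|f(w_j)|\ge e^{-5B}\,n^{-\tau B}\,\rho^Q\ge e^{-3\de n/4}.
\]
In view of \eqref{inv}, this proves the lemma.
\end{proof}

Since $\|A^{(n)}_x\|\ge e^{-2Mn}S_n$ for every $x$, the lemma yields
\[
0\le\log S_n-a_n\le\de n+2Mn\,e^{-c_0\de^2n}\qquad\forall\;n\ge n_0.
\]
As $\de$ is arbitrary, we recover a special case of a theorem of Furman \cite{F}:
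\begin{equation}\label{sup}
\lim_{n\to\infty}\frac1n\log S_n(E)=\la_1(E).
\end{equation}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first treat the top exponent, for which only the first gap matters.

\begin{prop}\label{prop:top}
Assume \eqref{Dio}, \eqref{bounds}, \eqref{hol}, and let $\la_1(E_0)-\la_2(E_0)>\kappa$, where $0<\kappa\le1$. Put
\[
\de:=\frac\kappa5,\qquad c:=\min(\de,c_0\de^2),\qquad\alpha:=\frac{\beta c}{3M+c}.
\]
Then there are an open ball $U$ around $E_0$ and a constant $C$ such that, for all $E,E'\in U$ and $n\ge0$,
\begin{align}
|D_n(E)-\la_1(E)|&\le Ce^{-cn},\label{rate}\\
|\la_1(E)-\la_1(E')|&\le C\,\met(E,E')^\alpha.\label{Holder}
\end{align}
\end{prop}

\begin{proof}
Write $\la:=\la_1(E_0)$.

\smallskip
{\em Step 1: if $a_n$ is large, the second difference is small.} The top exponent of $\La^2A$ at $E_0$ is $\la_1(E_0)+\la_2(E_0)<2\la-5\de$. By \eqref{sup}, applied to $\La^2A$, there is $m\ge1$ such that
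\[
\max_{x\in\tor}\|\La^2A^{(m)}_x(E)\|<e^{(2\la-5\de)m}
\]
for $E=E_0$. By continuity this holds on a ball $U_0$ around $E_0$. Splitting a product into blocks of length $m$ and a bounded remainder, we get
\begin{equation}\label{wedge}
\|\La^2A^{(n)}_x(E)\|\le Ce^{(2\la-5\de)n}\qquad\forall\;x\in\tor,\ E\in U_0,\ n\ge0.
\end{equation}
Now let $E\in U_0$ and $n\ge n_0$, and suppose that
\begin{equation}\label{good}
a_n(E)>(\la-\de)n.
\end{equation}
Since $\log S_n\ge a_n$, Lemma~\ref{lem:LDT} gives $\|A^{(n)}_x(E)\|\ge e^{(\la-2\de)n}$ for all $x$ outside a set of measure at most $e^{-cn}$. For these $x$, by \eqref{wedge},
\[
\frac{\s_2}{\s_1}\big(A^{(n)}_x(E)\big)=\frac{\|\La^2A^{(n)}_x(E)\|}{\|A^{(n)}_x(E)\|^2}\le Ce^{-\de n}.
\]
For the remaining $x$ the ratio is at most $1$. By \eqref{second}, condition \eqref{good} therefore implies
\begin{equation}\label{small}
|D_{n+1}(E)-D_n(E)|\le C_1e^{-cn},
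\end{equation}
where $C_1$ does not depend on $E\in U_0$ or $n\ge n_0$.

\smallskip
{\em Step 2: $a_n$ stays large.} Choose $n_1\ge n_0$ such that, for $E=E_0$,
\begin{equation}\label{start}
\sum_{k\ge n_1}C_1e^{-ck}<\frac\de2,\qquad a_{n_1}(E)>(\la-\de)n_1,\qquad D_{n_1}(E)>\la-\frac\de2.
\end{equation}
The first two conditions hold for all large $n_1$. The third holds for infinitely many $n_1$, because the Ces\`aro means of $D_n(E_0)$ tend to $\la$. By continuity, \eqref{start} persists on an open ball $U\subset U_0$ around $E_0$.

Let $E\in U$. We claim that \eqref{good} holds for all $n\ge n_1$. It holds for $n=n_1$. If it holds for $n_1,\dots,n$, then \eqref{small} and \eqref{start} give
\[
a_{n+1}(E)-a_n(E)=D_n(E)\ge D_{n_1}(E)-\sum_{k=n_1}^{n-1}C_1e^{-ck}>\la-\de,
\]
so it holds for $n+1$. This proves the claim. Consequently \eqref{small} is valid for all $n\ge n_1$, and $D_n(E)$ converges at the rate $e^{-cn}$. Its limit equals its Ces\`aro limit, which is $\la_1(E)$. This is \eqref{rate}, once $C$ is enlarged to cover $n<n_1$.

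\smallskip
{\em Step 3: the H\"older bound.} Write $\met=\met(E,E')$. Changing one factor at a time, we find $\|A^{(n)}_x(E)-A^{(n)}_x(E')\|\le nHe^{Mn}\met^\beta$. Both products have norm at least $e^{-Mn}$, so \eqref{log} gives
\begin{equation}\label{finite}
|a_n(E)-a_n(E')|\le He^{3Mn}\met^\beta.
\end{equation}
Together with \eqref{rate}, this shows that for $E,E'\in U$
\begin{equation}\label{balance}
|\la_1(E)-\la_1(E')|\le C\big(e^{-cn}+e^{3Mn}\met^\beta\big)\qquad\forall\;n\ge0.
\end{equation}
If $0<\met\le1$, the choice $n=\lfloor\beta|\log\met|/(3M+c)\rfloor$ yields \eqref{Holder}. If $\met>1$, then \eqref{Holder} follows from $|\la_1|\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L_0:=0$ and $L_p:=\la_1+\dots+\la_p$. For $1\le p<d$, the two largest singular values of $\La^pY$ are $\s_1\cdots\s_p$ and $\s_1\cdots\s_{p-1}\s_{p+1}$. So the cocycle $\La^pA$ has top exponent $L_p$ and first gap $\la_p-\la_{p+1}$. If the exponents are distinct at $E_0$, then Proposition~\ref{prop:top} shows that $L_1,\dots,L_{d-1}$ are H\"older near $E_0$. The last sum,
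\[
L_d(E)=\int_\tor\log|\det A(x,E)|\,dx,
\]
is H\"older by \eqref{finite} for $\La^dA$ and $n=1$. Hence each $\la_j=L_j-L_{j-1}$ is H\"older near $E_0$. Being continuous, the exponents remain distinct on a smaller ball. This proves (i).

For (ii), cover $\calE$ by finitely many such balls and take the smallest of the H\"older exponents. Two points whose distance is less than a Lebesgue number of the cover lie in a common ball. For all other pairs the bound $|\la_j|\le M$ suffices.
\end{proof}

The proof shows that $L_p$ is H\"older near $E_0$ as soon as $\la_p(E_0)>\la_{p+1}(E_0)$, whether or not the other exponents are distinct. This strengthening of Theorem~\ref{thm:main} is due to Duarte and Klein \cite{DK1}, for strongly Diophantine $\om$. Note also that the H\"older exponent we obtain depends only on $\kappa,M,h,\beta,d$, and not on $\om$.

\section{Convergence of the finite-scale exponents}\label{sec:rates}

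Summing \eqref{rate} determines $\la_{j,n}$ up to an exponentially small error.

\begin{cor}\label{cor:rates}
Under the hypotheses of Theorem~\ref{thm:main}(ii) there are continuous functions $b_j:\calE\to\R$ and constants $c,C>0$ such that
\[
\Big|\la_{j,n}(E)-\la_j(E)-\frac{b_j(E)}n\Big|\le Ce^{-cn}\qquad\forall\;E\in\calE,\ n\ge1,\ 1\le j\le d.
\]
\end{cor}

\begin{proof}
By compactness, \eqref{rate} holds uniformly on $\calE$. So $b_1:=\sum_{k\ge0}(D_k-\la_1)$ is continuous, and
\[
n(\la_{1,n}-\la_1)=\sum_{k=0}^{n-1}(D_k-\la_1)=b_1+O(e^{-cn}).
\]
The same argument for $\La^pA$ treats $\la_{1,n}+\dots+\la_{p,n}$ when $p<d$. When $p=d$ this sum equals $L_d$ for every $n$. Now take differences in $p$.
\end{proof}

This contains the bound $|\la_{j,n}-\la_j|\le C/n$ and the dichotomy of \cite[Section~6]{S}. The convergence at $E$ is exponential if $b_j(E)=0$, and otherwise the error is of exact order $1/n$. Both cases occur for constant matrices whose eigenvalues have distinct moduli. For these, $b_1=\log\|\Pi\|$, where $\Pi$ is the spectral projection of the dominant eigenvalue.

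\section{Shifts on higher-dimensional tori}\label{sec:tori}

The argument also gives the weaker modulus of continuity which is known on $\tor^\nu$, see \cite{GS,S,DK1}. Suppose that $\|k\cdot\om\|\ge\gamma|k|^{-\tau}$ for all $k\in\Z^\nu\setminus\{0\}$, and that \eqref{bounds} and \eqref{hol} hold with $x\in\tor^\nu$, $z\in\C^\nu$. Put $\eta:=1/(\nu+\tau+1)$.

\begin{prop}
If the exponents are distinct at $E_0$, then there are $c,C>0$ such that for all $E\ne E'$ near $E_0$ and all $j$
\[
|\la_j(E)-\la_j(E')|\le C\exp\big(-c\,|\log\met(E,E')|^\eta\big).
\]
\end{prop}

\begin{proof}
We first show that Lemma~\ref{lem:LDT} holds with $\exp(-c\de n^\eta)$ on the right-hand side. Take $r:=n^{-\eta}$, and define $B,\ell,x_0,F$ as in its proof. For a bump function on the unit ball of $\R^\nu$, the computation \eqref{equi} has main term $\ell r^\nu$ and error $Cr^{-\tau}=Cnr^{\nu+1}$. So for large $n$, every orbit segment of length $\ell$ meets the ball of radius $r$ around $x_0$. By \eqref{inv}, the set to be estimated is then covered by $\ell$ translates of
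\[
G:=\big\{y\;:\;|y-x_0|\le r,\ |F(y)|<e^{-3\de n/4}\big\}.
\]
For each unit vector $\xi\in\R^\nu$, the three lines theorem shows that Lemma~\ref{lem:zeros} applies to $w\mapsto F(x_0+rw\xi)$. If $w$ is real and $x_0+rw\xi\in G$, then $\prod_i|w-\zeta_i|<e^{-\de n/2}$. Hence $w$ lies within $e^{-\de n/(2B)}$ of one of at most $B$ zeros. Polar coordinates now give, for large $n$,
\[
\ell\,|G|\le C\ell B\,e^{-\de n/(2B)}\le Cn^2\exp\Big(-\frac{h\de n^\eta}{32M}\Big)\le\exp(-c\de n^\eta).
\]

This bound still implies \eqref{sup}, and \eqref{second} holds over any base. Steps 1 and 2 of Proposition~\ref{prop:top} use only the summability of the errors. They now give $|D_n-\la_1|\le C\exp(-cn^\eta)$ near $E_0$, with a smaller $c$. Thus \eqref{balance} holds with $\exp(-cn^\eta)$ in place of $e^{-cn}$. The choice $n=\lfloor\beta|\log\met|/(6M)\rfloor$ proves the claim for $\la_1$, and exterior powers give the other exponents as before.
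\end{proof}

\end{document}
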